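\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Fundamental Solutions in Parabolic Homogenization:\\
A Short Proof by Bloch Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Gaussian error estimates of Geng and Shen for
fundamental solutions of parabolic systems with coefficients periodic in space
and time. It uses energy estimates on a single period cell and classical local
regularity. It also removes the logarithmic factor from the estimates for the
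derivatives.
\end{abstract}

\section{\bf Introduction}

This paper concerns the behavior, for small $\e>0$, of the fundamental solution
$\Gamma_\e(x,t;y,s)$ of the parabolic system $\partial_t+\cL_\e$ in
$\R^d\times\R$, where
\[
\cL_\e=-\operatorname{div}\big(A(x/\e,t/\e^2)\nabla\big).
\]
Here $A=(a_{jk})_{1\le j,k\le d}$, and each $a_{jk}$ is a measurable function
with values in the real $m\times m$ matrices. The standing hypotheses are that,
for some $\mu\in(0,1]$,
\begin{equation}\label{ell}
\|A\|_\infty\le\mu^{-1},\qquad Ap\cdot p\ge\mu|p|^2
\quad\text{a.e., for all }p\in\R^{m\times d},
\end{equation}
and that
\begin{equation}\label{per}
A\text{ is periodic with respect to }\Z^{d+1}.
\end{equation}
For systems we also need $A\in\mathrm{VMO}_x$. This means that
$A^\#(r)\to0$ as $r\to0$, where
\[
A^\#(r)=\sup_{0<\rho<r,\ (x,t)\in\R^{d+1}}
\fint_{t-\rho^2}^t\fint_{B(x,\rho)}\fint_{B(x,\rho)}
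|A(y,s)-A(y',s)|\,dy\,dy'ds .
\]

Write $\Gamma_0$ for the fundamental solution of the homogenized operator
$\partial_t+\cL_0$, whose definition is recalled in Section 2. Our main purpose
is to give a simple proof of the following theorem of Geng and Shen
\cite[Theorem 1.1]{GS}.

\begin{thm}\label{T1}
Let $A$ satisfy \eqref{ell} and \eqref{per}, and let $A\in\mathrm{VMO}_x$ if
$m\ge2$. For all $x,y\in\R^d$ and $s<t$,
\begin{equation}\label{E1}
|\Gamma_\e(x,t;y,s)-\Gamma_0(x,t;y,s)|
\le\frac{C\e}{(t-s)^{\frac{d+1}2}}\exp\Big\{-\frac{\kappa|x-y|^2}{t-s}\Big\}.
\end{equation}
Here $\kappa=\kappa(\mu)>0$, and $C$ depends only on $d,m,\mu$ and, when
$m\ge2$, on $A^\#$.
\end{thm}

The same proof expands the gradient. Let $\chi_1,\dots,\chi_d$ be the
correctors, which are $m\times m$ matrices, and put
$\Phi_{jk}=\delta_{jk}I+\partial_j\chi_k$.

\begin{thm}\label{T2}
Let $A$ satisfy \eqref{ell}, \eqref{per} and, for some $\tau\ge0$ and
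$\lambda\in(0,1)$,
\begin{equation}\label{hol}
|A(x,t)-A(y,s)|\le\tau\big(|x-y|+|t-s|^{1/2}\big)^\lambda .
\end{equation}
At every point $(x,t;y,s)$ with $s<t$, and for $1\le j\le d$,
\begin{equation}\label{E2}
\big|\partial_{x_j}\Gamma_\e-\Phi_{jk}(x/\e,t/\e^2)\,\partial_{x_k}\Gamma_0\big|
\le\frac{C\e}{(t-s)^{\frac{d+2}2}}\exp\Big\{-\frac{\kappa|x-y|^2}{t-s}\Big\},
\end{equation}
with $\kappa=\kappa(\mu)>0$ and $C=C(d,m,\mu,\lambda,\tau)$.
\end{thm}

Define $\widetilde A$ by $\widetilde a_{jk}(y,s)=a_{kj}(y,-s)^\top$. It inherits
all the hypotheses made on $A$. A tilde will mark the objects built from
$\widetilde A$.

\begin{thm}\label{T3}
With hypotheses and constants as in Theorem \ref{T2}, for $1\le i,j\le d$,
\begin{equation}\label{E3}
\begin{aligned}
&\big|\partial_{x_i}\partial_{y_j}\Gamma_\e
-\Phi_{ik}(x/\e,t/\e^2)\,(\partial_{x_k}\partial_{y_\ell}\Gamma_0)\,
\widetilde\Phi_{j\ell}(y/\e,-s/\e^2)^\top\big|\\
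&\qquad\le\frac{C\e}{(t-s)^{\frac{d+3}2}}
\exp\Big\{-\frac{\kappa|x-y|^2}{t-s}\Big\}.
\end{aligned}
\end{equation}
\end{thm}

Estimates \eqref{E2} and \eqref{E3} appear in \cite[Theorems 1.2 and 1.3]{GS}
with the extra factor $\log(2+\e^{-1}\sqrt{t-s})$. The proofs in \cite{GS},
modeled on the elliptic theory of \cite{KLS}, start from the H\"older and
Lipschitz estimates of \cite{GS15}, which are uniform in $\e$. They then use
bounded dual correctors, a parabolic smoothing operator, weighted second
derivative estimates and a duality argument. None of these is needed here.
Recent extensions to random coefficients \cite{PWX} and to Dirichlet problems
with time-independent coefficients \cite{Wang} also rest on large-scale
regularity, and they retain the logarithm. Our argument is specific to periodic
coefficients in the whole space.

For time-independent coefficients, the study of heat kernels through the Bloch
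decomposition is classical. In the symmetric scalar case it gives \eqref{E1}
without the Gaussian factor; see Zhikov \cite{Zh} and \cite[p.~77]{JKO}. Complex
Bloch parameters appear in \cite{BJR}, and global Gaussian bounds for periodic
operators with complex coefficients are proved in \cite{ERS}. Pointwise Gaussian
expansions for periodic systems in one space dimension are obtained in
\cite{OZ,Jung}. The Bloch representation below comes from this line of work.
What we add is an elementary recursion over one time period (Lemma \ref{step}).
It replaces the spectral analysis of the elliptic Bloch operators, which, as
noted in \cite{GS}, does not apply when $A$ depends on time.

Integrating \eqref{E1} and \eqref{E2} against bounded data gives
\cite[Corollary 1.4]{GS}, again without the logarithm.

\begin{cor}
Let $f\in L^\infty(\R^d;\R^m)$ and
$u_\e(x,t)=\int\Gamma_\e(x,t;y,0)f(y)\,dy$ for $\e=0,1$ and $t>0$. Under the
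hypotheses of Theorems \ref{T1} and \ref{T2}, respectively,
\[
|u_1-u_0|\le Ct^{-1/2}\|f\|_\infty
\quad\text{and}\quad
|\partial_ju_1-\Phi_{jk}\partial_ku_0|\le Ct^{-1}\|f\|_\infty .
\]
\end{cor}

The proof runs as follows. Rescale to $\e=1$. Then $\Gamma_1$ is an average over
$\xi$ of solutions $e^{\zeta\cdot x}v(x,t)$, where $\zeta=\eta+\ii\xi$ and $v$ is
periodic in $x$. The vector $\eta$ is free and produces the Gaussian factor, as
in Davies' method \cite{Da}. The energy inequality handles all $\zeta$ away from
$0$. For small $\zeta$, we compare $v$ during the period $n\le t\le n+1$ with the
usual two-scale ansatz $(I+\zeta_k\chi_k)h_n$, where $h_n$ is the spatial mean of
$v$ at time $n$. Freezing $h_n$ for a whole period makes the homogenized matrix
appear directly as a cell average. The remainder contracts from one period to the
next by Poincar\'e's inequality. Finally, we subtract a corrected affine
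function, as Avellaneda and Lin do \cite{AL}, and apply a local estimate once, at
scale one.

We use the following notation. Repeated spatial indices are summed, norms of
arrays are Euclidean, and $\zeta\cdot x=\zeta_kx_k$. Solutions may take values in
the complex $m\times m$ matrices, in which case the equation is read column by
column. We set
\[
\begin{gathered}
\Td=\R^d/\Z^d,\qquad Y_n=\Td\times(n,n+1),\qquad \cB=[-\pi,\pi]^d,\\
Q_r(x,t)=B(x,r)\times(t-r^2,t),\qquad G_T(x)=T^{-d/2}e^{-\kappa|x|^2/T},
\end{gathered}
\]
and $T$ always stands for $t-s$. The norms of $L^2(\Td)$ and $L^2(Y_n)$ are
$\|\cdot\|$ and $\|\cdot\|_{Y_n}$. The constants $C$ and $\kappa$ may change from
line to line, with the dependence stated in the theorems.

\section{\bf Preliminaries}

We first state the results that we quote. They do not involve periodicity.

\begin{thm}\label{local}
Let $A$ satisfy \eqref{ell}, and let $A\in\mathrm{VMO}_x$ if $m\ge2$.

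{\rm(a)} Let $0<r\le1$, and let $u$ be a weak solution of
$(\partial_t+\cL_1)u=0$ near the closure of $Q_r(x,t)$. Then $u$ is continuous
and
\begin{equation}\label{L0}
|u(x,t)|\le C\Big(\fint_{Q_r(x,t)}|u|^2\Big)^{1/2}.
\end{equation}
If \eqref{hol} holds, then $\nabla u$ is continuous and
\begin{equation}\label{L1}
|\nabla u(x,t)|\le \frac Cr\Big(\fint_{Q_r(x,t)}|u|^2\Big)^{1/2}.
\end{equation}

{\rm(b)} The fundamental solution $\Gamma_1$ exists. For $t>s$ it is continuous
and solves the system in $(x,t)$. There is $\kappa_0=\kappa_0(\mu)>0$ such that
\begin{equation}\label{short}
|\Gamma_1(x,t;y,s)|\le Ce^{CT}\,T^{-d/2}e^{-\kappa_0|x-y|^2/T}.
\end{equation}
Moreover, for $s<\sigma<t$,
\begin{gather}
\Gamma_1(x,t;y,s)=\widetilde\Gamma_1(y,-s;x,-t)^\top,\qquad
\int_{\R^d}\Gamma_1(x,t;y,s)\,dx=I,\label{dual}\\
\Gamma_1(x,t;y,s)=\int_{\R^d}\Gamma_1(x,t;x',\sigma)\,
\Gamma_1(x',\sigma;y,s)\,dx'.\label{semi}
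\end{gather}
\end{thm}

Estimate \eqref{L1} is the interior Schauder estimate; see, e.g., \cite{DZ}. For
the rest see \cite[Lemmas 2.2, 2.3, 2.6 and Theorems 2.7, 2.11]{CDK}; the scalar
case goes back to Nash, Moser and Aronson. The first identity in \eqref{dual} is
the usual duality between the forward and backward problems. The second is then
the identity $\int\widetilde\Gamma_1(y,-s;x,-t)\,dx=I$ of \cite{CDK}. Because of
the factor $e^{CT}$, estimate \eqref{short} gives no decay for large $T$.

If \eqref{hol} holds, then \eqref{short} and \eqref{L1} with
$r=\min\{1,\sqrt T/2\}$ yield
\begin{equation}\label{shortgrad}
|\nabla_x\Gamma_1(x,t;y,s)|\le Ce^{CT}\,T^{-1/2}G_T(x-y).
\end{equation}

We also use the standard energy estimate. If
$(\partial_t+\cL_1)z=\partial_jF_j+f$ in $Y_n$, then testing with $z$ gives
\begin{equation}\label{energy}
[z]_n:=\sup_{n\le t\le n+1}\|z(t)\|+\|\nabla z\|_{Y_n}
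\le C\big(\|z(n)\|+\|F\|_{Y_n}+\|f\|_{Y_n}\big).
\end{equation}

As in \cite{BLP}, the corrector $\chi_\ell$ is the $\Z^{d+1}$-periodic weak
solution of
\begin{equation}\label{cell}
\partial_t\chi_\ell=\partial_j(a_{jk}\Phi_{k\ell}),\qquad
\int_{Y_0}\chi_\ell=0 .
\end{equation}
The equation says that $x_\ell I+\chi_\ell$ solves $(\partial_t+\cL_1)u=0$. The
homogenized operator is $\cL_0=-\operatorname{div}(\widehat A\nabla)$, where
\begin{equation}\label{Ahat}
\widehat a_{j\ell}=\int_{Y_0}a_{jk}\Phi_{k\ell}.
\end{equation}
From now on $A$ satisfies the hypotheses of Theorem \ref{T1}.

\begin{lemma}\label{corr}
For $p\in\R^{m\times d}$ we have $\widehat Ap\cdot p\ge\mu|p|^2$ and
$|\widehat Ap|\le\mu^{-3}|p|$. Also $\int_{\Td}\chi(x,t)\,dx=0$ for every $t$,
and $\|\Phi\|_{Y_0}+\|\chi\|_\infty\le C$. If \eqref{hol} holds, then
$\|\Phi\|_\infty\le C$.
\end{lemma}

\begin{proof}
Put $P_j=\Phi_{jk}p_k$. Testing the equation for $\chi_kp_k$ with $\chi_kp_k$
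gives $\int_{Y_0}AP\cdot(P-p)=0$. As $P$ has mean $p$ and $AP$ has mean
$\widehat Ap$,
\[
\mu|p|^2\le\mu\|P\|_{Y_0}^2\le\widehat Ap\cdot p,
\qquad |\widehat Ap|\le\mu^{-1}\|P\|_{Y_0}.
\]
Hence $\|P\|_{Y_0}\le\mu^{-2}|p|$, and the bounds for $\widehat A$ and
$\|\Phi\|_{Y_0}$ follow. By \eqref{cell} the spatial mean of $\chi$ is constant
in time, hence zero. So $\|\chi\|_{Y_0}\le C$ by Poincar\'e's inequality. For the
$L^\infty$ bounds, apply \eqref{L0} and \eqref{L1} with $r=1$ to
$x_\ell I+\chi_\ell$ at the points of $[0,1]^{d+1}$.
\end{proof}

\section{A two-scale expansion for Bloch waves}

Let $\zeta=\eta+\ii\xi$ with $\eta,\xi\in\R^d$. A \emph{Bloch wave} with
parameter $\zeta$ is a function $v$ on $\Td\times[0,\infty)$ such that
$e^{\zeta\cdot x}v$ is a weak solution of $(\partial_t+\cL_1)u=0$. Equivalently,
\begin{equation}\label{bloch}
\partial_tv=\partial_jq_j+\zeta_jq_j,\qquad
q_j=a_{jk}(\partial_k+\zeta_k)v .
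\end{equation}
Set
\[
H=\widehat a_{jk}\zeta_j\zeta_k,\qquad
\gamma=\Lambda|\eta|^2-\frac\mu2|\xi|^2,\qquad\Lambda=3\mu^{-7}.
\]

\begin{lemma}\label{decay}
If $\xi\in\cB$, every Bloch wave satisfies $\|v(t)\|\le e^{\gamma t}\|v(0)\|$ for
$t\ge0$. For every $\zeta\in\mathbb C^d$, every matrix $h$ and $t\ge0$, we have
$|e^{tH}h|\le e^{\gamma t}|h|$.
\end{lemma}

\begin{proof}
Let $V=(\nabla+\ii\xi)v$. Test \eqref{bloch} with $\overline v$, and use only
$Ap\cdot p\ge\mu|p|^2$ and $|Ap|\le\mu^{-3}|p|$:
\[
\begin{aligned}
\frac12\frac d{dt}\|v\|^2
&=-\operatorname{Re}\int_{\Td}A(V+\eta v)\cdot\overline{(V-\eta v)}\\
&\le-\mu\|V\|^2+2\mu^{-3}|\eta|\|V\|\|v\|+\mu^{-3}|\eta|^2\|v\|^2\\
&\le-\frac\mu2\|V\|^2+\Lambda|\eta|^2\|v\|^2 .
\end{aligned}
\]
If $\xi\in\cB$, then $|2\pi\nu+\xi|\ge|\xi|$ for all $\nu\in\Z^d$, so
$\|V\|\ge|\xi|\|v\|$ by Parseval's identity. This proves the first claim. By
Lemma \ref{corr}, the same computation applies to $\widehat A$ and $v=e^{tH}h$.
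In that case $\|V\|=|\xi|\|v\|$ for every $\xi$.
\end{proof}

Given a Bloch wave $v$ and an integer $n\ge0$, define
\begin{equation}\label{defs}
\begin{gathered}
h_n=\int_{\Td}v(x,n)\,dx,\qquad z_n=v-(I+\zeta_k\chi_k)h_n,\\
w_n=z_n(\cdot,n),\qquad \rho_n=\|w_n\|+|\zeta|^2|h_n| .
\end{gathered}
\end{equation}
By Lemma \ref{corr}, $w_n$ has mean zero. The next lemma is the main step of the
paper.

\begin{lemma}\label{step}
There is $\delta\in(0,1]$, with the same dependence as $C$, such that for
$|\zeta|\le\delta$,
\begin{align}
[z_n]_n&\le C\rho_n,\label{s1}\\
|h_{n+1}-e^Hh_n|&\le C|\zeta|\rho_n,\label{s2}\\
\|w_{n+1}\|&\le e^{-\mu}\|w_n\|+C|\zeta|^2|h_n|.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
Write $z=z_n$ and $f=\zeta_jq_j$. Inserting $v=(I+\zeta_\ell\chi_\ell)h_n+z$ in
the definition of $q$, we get
\begin{equation}\label{flux}
q_j=a_{jk}\Phi_{k\ell}\zeta_\ell h_n+a_{jk}\partial_kz+F_j,
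\qquad F_j=a_{jk}\zeta_k(\zeta_\ell\chi_\ell h_n+z).
\end{equation}
By \eqref{cell}, the divergence of the first term of $q$ equals
$\partial_t(\zeta_\ell\chi_\ell h_n)$. So \eqref{bloch} becomes
\[
(\partial_t+\cL_1)z=\partial_jF_j+f .
\]
For $|\zeta|\le1$, \eqref{flux} and Lemma \ref{corr} give
\[
\|F\|_{Y_n}+\|f\|_{Y_n}\le C|\zeta|\,[z]_n+C|\zeta|^2|h_n| .
\]
Insert this in \eqref{energy}. If $\delta$ is small, the term
$C|\zeta|[z]_n$ can be absorbed. We obtain \eqref{s1}, and with it
\begin{equation}\label{force}
\|F\|_{Y_n}+\|f\|_{Y_n}\le C|\zeta|\|w_n\|+C|\zeta|^2|h_n| .
\end{equation}

Next, integrate \eqref{bloch} over $Y_n$ and use \eqref{flux} and \eqref{Ahat}:
\[
h_{n+1}-h_n=\int_{Y_n}f=Hh_n+\zeta_j\int_{Y_n}(a_{jk}\partial_kz+F_j).
\]
The last term has norm at most $C|\zeta|\rho_n$, by \eqref{s1} and
\eqref{force}. Since $|e^H-I-H|\le C|\zeta|^4$, this proves \eqref{s2}.

Finally, let $z^0$ solve $(\partial_t+\cL_1)z^0=0$ in $Y_n$ with $z^0(n)=w_n$.
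Its spatial mean stays zero, so
$\frac12\frac d{dt}\|z^0\|^2\le-\mu\|\nabla z^0\|^2\le-4\pi^2\mu\|z^0\|^2$.
At time $n+1$ we have
\[
w_{n+1}=z^0+(z-z^0)-(I+\zeta_k\chi_k)\int_{Y_n}f .
\]
Applying \eqref{energy} to $z-z^0$, we find
\[
\|w_{n+1}\|\le e^{-4\pi^2\mu}\|w_n\|+C\big(\|F\|_{Y_n}+\|f\|_{Y_n}\big).
\]
By \eqref{force}, this gives \eqref{s3} once
$e^{-4\pi^2\mu}+C\delta\le e^{-\mu}$.
\end{proof}

\begin{thm}\label{iter}
Let $v$ be a Bloch wave with $|\zeta|\le\delta$. For all $n\ge0$,
\begin{align}
\rho_n&\le C\big(e^{-\mu n/2}+|\zeta|^2\big)e^{\gamma n}\|v(0)\|,\label{i1}\\
|h_n-e^{nH}h_0|&\le C\big(|\zeta|+n|\zeta|^3\big)e^{\gamma n}\|v(0)\|.\label{i2}
\end{align}
\end{thm}

\begin{proof}
We may assume $\|v(0)\|=1$. Then $\|w_0\|\le C$, and $|h_n|\le e^{\gamma n}$ by
Lemma \ref{decay}. Iterating \eqref{s3},
\[
\|w_n\|\le Ce^{-\mu n}+C|\zeta|^2\sum_{k=0}^{n-1}e^{-\mu(n-1-k)}e^{\gamma k}.
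\]
Since $|\xi|\le1$, we have $\gamma\ge-\mu/2$. Thus
$e^{-\mu}\le e^{-\mu/2}e^{\gamma}$, and \eqref{i1} follows. By \eqref{s2} and
Lemma \ref{decay},
\[
|h_n-e^{nH}h_0|=\Big|\sum_{k=0}^{n-1}e^{(n-1-k)H}(h_{k+1}-e^Hh_k)\Big|
\le C|\zeta|\sum_{k=0}^{n-1}e^{\gamma(n-1-k)}\rho_k .
\]
Now \eqref{i1} gives \eqref{i2}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We have $\Gamma_\e(x,t;y,s)=\e^{-d}\Gamma_1(x/\e,t/\e^2;y/\e,s/\e^2)$, and
$\Gamma_0$ is invariant under this scaling. So we may take $\e=1$. Translating
$A$ in space and time translates $\Gamma_1$ and $\chi$, and changes neither
$\widehat A$ nor the hypotheses. So we may also take $y=0$. Put
\[
\Lambda_1=\Lambda+\kappa_0^{-1}+1,\qquad
\eta=-\frac{x}{2\Lambda_1T},\qquad
E=\exp\Big\{T\Big(\Lambda_1|\eta|^2-\frac\mu2|\xi|^2\Big)\Big\}\ge e^{\gamma T}.
\]
Then $|e^{\zeta\cdot x}|E=e^{-|x|^2/(4\Lambda_1T)}e^{-\mu T|\xi|^2/2}$ and
$|\zeta|\le|\xi|+|x|/T$. Hence
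\begin{equation}\label{gauss}
\int_{\R^d}|\zeta|^\alpha\,|e^{\zeta\cdot x}|\,E\,d\xi
\le CT^{-\alpha/2}G_T(x)\qquad(0\le\alpha\le4),
\end{equation}
with $\kappa=1/(8\Lambda_1)$, which depends only on $\mu$.

The homogenized kernel is given by
\begin{equation}\label{rep0}
\Gamma_0(x,t;0,s)=(2\pi)^{-d}\int_{\R^d}e^{\zeta\cdot x}e^{TH}\,d\xi .
\end{equation}
For $\eta=0$ this is Fourier inversion, and the integral is independent of
$\eta$ by Cauchy's theorem and Lemma \ref{decay}. In particular, \eqref{gauss}
gives
\begin{equation}\label{G0}
|\Gamma_0|+T^{1/2}|\nabla_x\Gamma_0|\le CG_T(x).
\end{equation}
For $T\le2$, estimate \eqref{E1} follows from \eqref{short} and \eqref{G0}.

Let now $T>2$ and $N=\lfloor T\rfloor-2$. After a translation in time,
\[
t=N+1,\qquad -2<s\le-1 .
\]
For $\xi\in\cB$ and $t'>s$ define
\begin{equation}\label{defv}
v(x',t')=\sum_{\nu\in\Z^d}e^{-\zeta\cdot(x'+\nu)}\,\Gamma_1(x'+\nu,t';0,s),
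\end{equation}
and set $v=0$ for $\xi\notin\cB$. By \eqref{short} the series converges locally
uniformly, and its sum is periodic in $x'$. By \eqref{per}, each term of the
series for $e^{\zeta\cdot x'}v$ solves the system. By Caccioppoli's inequality so
does the sum. Thus $v$ is a Bloch wave. Since
$\int_\cB e^{-\ii\xi\cdot\nu}d\xi=0$ for $\nu\ne0$,
\begin{equation}\label{rep1}
\Gamma_1(x,t;0,s)=(2\pi)^{-d}\int_{\R^d}e^{\zeta\cdot x}v(x,t)\,d\xi .
\end{equation}

At time $0$, \eqref{short} and \eqref{dual} give
\begin{gather}
\|v(0)\|\le C\sup_{x'}\sum_{\nu}e^{|\eta||x'+\nu|-\kappa_0|x'+\nu|^2/2}
\le Ce^{|\eta|^2/\kappa_0},\label{v0}\\
|h_0-I|=\Big|\int_{\R^d}(e^{-\zeta\cdot x'}-1)\Gamma_1(x',0;0,s)\,dx'\Big|
\le C|\zeta|\qquad\text{if }|\zeta|\le1 .\label{h0}
\end{gather}
It remains to compare $v(x,t)$ with $e^{TH}$.

\begin{lemma}\label{affine}
Let $h=h_N$ if $|\zeta|\le\delta$, and $h=0$ otherwise. Then
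\[
u(x',t')=e^{\zeta\cdot(x'-x)}v(x',t')
-\Big\{\big(1+\zeta\cdot(x'-x)\big)I+\zeta_k\chi_k(x',t')\Big\}h
\]
solves $(\partial_t+\cL_1)u=0$ for $t'>s$, and
\begin{gather}
\|u\|_{L^2(Q_1(x,t))}\le C\big(T^{-1}+|\zeta|^2\big)E,\label{a1}\\
|h|\le CE,\qquad |h-e^{TH}|\le C\big(|\zeta|+T|\zeta|^3\big)E.\label{a2}
\end{gather}
\end{lemma}

\begin{proof}
The function $u$ is a solution by \eqref{cell}. For $\xi\in\cB$ and
$N\le t'\le N+1$ we have $\gamma\ge-C$ and $0\le T-t'\le3$. So \eqref{v0} gives
\begin{equation}\label{crude}
e^{|\eta|}e^{\gamma t'}\big(1+\|v(0)\|\big)
\le Ce^{\gamma T+(1+\kappa_0^{-1})|\eta|^2}\le CE .
\end{equation}

Suppose that $|\zeta|>\delta$. Lemma \ref{decay} and \eqref{crude} show that
$\|u\|_{L^2(Q_1(x,t))}+|e^{TH}|\le CE$; note that $u=0$ if $\xi\notin\cB$. As
$1\le|\zeta|/\delta$, this implies \eqref{a1} and \eqref{a2}.

Suppose that $|\zeta|\le\delta$, so that $\xi\in\cB$. With
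$\theta=\zeta\cdot(x'-x)$, definition \eqref{defs} gives
\[
u=e^\theta z_N+\big\{(e^\theta-1-\theta)I+(e^\theta-1)\zeta_k\chi_k\big\}h_N .
\]
In $Q_1(x,t)=B(x,1)\times(N,N+1)$ we have $|\theta|\le|\zeta|\le1$. Hence
$\|u\|_{L^2(Q_1(x,t))}\le C\rho_N$ by \eqref{s1}. Now \eqref{a1} follows from
\eqref{i1}, \eqref{crude} and $e^{-\mu N/2}\le C/T$. Also
$|h_N|\le\|v(N)\|\le CE$. Finally,
\[
h_N-e^{TH}=(h_N-e^{NH}h_0)+e^{NH}\big(h_0-e^{(T-N)H}\big),
\]
and $|h_0-e^{(T-N)H}|\le C|\zeta|$ by \eqref{h0}, since $T-N\le3$. So \eqref{i2},
Lemma \ref{decay} and \eqref{crude} complete the proof of \eqref{a2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By the definition of $u$,
\[
v(x,t)-e^{TH}=u(x,t)+\zeta_k\chi_k(x,t)h+(h-e^{TH}).
\]
Lemma \ref{affine} and \eqref{L0} with $r=1$ therefore give, for every
$\xi\in\R^d$,
\[
|v(x,t)-e^{TH}|\le C\big(T^{-1}+|\zeta|+|\zeta|^2+T|\zeta|^3\big)E .
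\]
Subtract \eqref{rep0} from \eqref{rep1} and use \eqref{gauss}. Since $T>2$, we
obtain $|\Gamma_1-\Gamma_0|\le CT^{-1/2}G_T(x)$, which is \eqref{E1}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Condition \eqref{hol} implies $A^\#(r)\le\tau(2r)^\lambda$, so we may keep the
reductions and notation of Section 4. For $T\le2$, estimate \eqref{E2} follows
from \eqref{shortgrad}, \eqref{G0} and the boundedness of $\Phi$.

Let $T>2$. Formulas \eqref{rep0} and \eqref{rep1} hold for all $x$ and $\eta$, so
we may differentiate them in $x$ with $\eta$ held fixed. Termwise
differentiation of \eqref{defv} is justified by \eqref{shortgrad}. Thus
\[
\partial_{x_j}\Gamma_1-\Phi_{jk}(x,t)\partial_{x_k}\Gamma_0
=(2\pi)^{-d}\int_{\R^d}e^{\zeta\cdot x}
\Big\{(\partial_j+\zeta_j)v(x,t)-\Phi_{jk}(x,t)\zeta_ke^{TH}\Big\}\,d\xi .
\]
The expression in braces equals
\[
\partial_ju(x,t)+\Phi_{jk}(x,t)\zeta_k(h-e^{TH}).
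\]
By Lemma \ref{affine} and \eqref{L1} with $r=1$, its norm is at most
$C(T^{-1}+|\zeta|^2+T|\zeta|^4)E$. By \eqref{gauss} the integral is bounded by
$CT^{-1}G_T(x)$, which is \eqref{E2}. \qed

\section{Proof of Theorem \ref{T3}}

We return to general $\e$; by scaling, \eqref{dual} and \eqref{semi} hold for
$\Gamma_\e$. Let $\e\to0$ in the first identity of \eqref{dual}. By Theorem
\ref{T1}, this identity also holds for $\Gamma_0$ and $\widetilde\Gamma_0$.
Theorem \ref{T2} for $\widetilde A$ therefore reads
\begin{equation}\label{E2y}
\big|\partial_{y_j}\Gamma_\e-(\partial_{y_\ell}\Gamma_0)\,
\widetilde\Phi_{j\ell}(y/\e,-s/\e^2)^\top\big|\le C\e T^{-1}G_T(x-y).
\end{equation}
We also have
\begin{equation}\label{grad}
|\nabla_x\Gamma_\e|+|\nabla_y\Gamma_\e|\le CT^{-1/2}G_T(x-y).
\end{equation}
For $T\le\e^2$ this follows from \eqref{shortgrad} for $A$ and $\widetilde A$ by
scaling. For $T>\e^2$ it follows from \eqref{E2}, \eqref{E2y} and \eqref{G0}.

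Let $\sigma=(s+t)/2$, and consider the following functions of $x'$:
\[
\begin{aligned}
U&=\partial_{x_i}\Gamma_\e(x,t;x',\sigma),&\quad
U_0&=\Phi_{ik}(x/\e,t/\e^2)\,\partial_{x_k}\Gamma_0(x,t;x',\sigma),\\
W&=\partial_{y_j}\Gamma_\e(x',\sigma;y,s),&\quad
W_0&=\partial_{y_\ell}\Gamma_0(x',\sigma;y,s)\,
\widetilde\Phi_{j\ell}(y/\e,-s/\e^2)^\top .
\end{aligned}
\]
By \eqref{grad} and \eqref{G0} we may differentiate the identity \eqref{semi},
for $\Gamma_\e$ and for $\Gamma_0$, under the integral sign. The matrix to be
estimated in \eqref{E3} is then
\[
\int_{\R^d}(UW-U_0W_0)\,dx'
=\int_{\R^d}\big\{(U-U_0)W+U_0(W-W_0)\big\}\,dx' .
\]
By \eqref{E2}, \eqref{E2y}, \eqref{grad} and \eqref{G0}, its norm is at most
\[
C\e T^{-3/2}\int_{\R^d}G_{T/2}(x-x')\,G_{T/2}(x'-y)\,dx'
\le C\e T^{-3/2}G_T(x-y).
\]
This is \eqref{E3}. \qed

\end{document}
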